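\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fnl}{f_{\rm NL}}
\newcommand{\ns}{n_{\rm S}}
\newcommand{\Rs}{{}^{(3)}\!R}

\begin{document}

\title{Cosmology without inflation from a stable single-field contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contracting universe that turns the vacuum fluctuations of one field into a nearly scale-invariant spectrum is generally held to be unstable, or else strongly coupled beyond a limited range of scales. We give a counterexample in Einstein gravity, with a subluminal field obeying the null energy condition. The spectrum is produced on the nearly stiff background with rising sound speed found by Khoury and Piazza, which has been classed as unstable because the curvature perturbation grows. We show that it is an attractor when $p>\rho$, nonlinearly for Bianchi I perturbations and linearly at every wavelength, and that it can be weakly coupled for any number of e-folds. We compute the tree-level bispectrum through later stages that amplify and then freeze the perturbations, and attach a quantum bounce. Two explicit histories have $\ns=0.965$, the observed amplitude and negligible vacuum tensor modes. Their squeezed bispectra are $\fnl\simeq-1.3+23\mu^2$ and $\fnl\simeq-1.7+2.0\mu^2$, where $\mu$ is the cosine of the angle between the long and short modes. In the first, the anisotropy decays at all times before the bounce phase.
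\end{abstract}

\maketitle

\section{Introduction}

Microwave background data require adiabatic perturbations with spectral index $\ns=0.965\pm0.004$, tensor-to-scalar ratio $r<0.036$ and local non-Gaussianity $\fnl=-0.9\pm5.1$ \cite{data,PlanckNG}. Inflation meets these requirements with one weakly coupled field on a stable background, but it leaves the initial singularity in place. Peter and Pinto-Neto \cite{PPN} proposed instead a dustlike contraction \cite{Wands} followed by a quantum bounce, with one fluid of equation of state $p=\omega\rho$. That model gives $\ns-1=12\omega/(1+3\omega)$.

Three difficulties stand in its way. The tilt is blue. The ratio of shear to Hubble rate grows as $a^{-3/2}$, that is, by $10^{13}$ while ten e-folds of modes are produced \cite{Levy}. Finally, the small sound speed that lowers $r$ makes the bispectrum generated during contraction very large \cite{Quintin,Li}. Recent quantum bounces obtain a red tilt with two fluids \cite{Vitenti} or fit the Planck spectra with a scalar field \cite{Pinheiro}, but they keep the dustlike phase and hence the growth of shear. Other proposals go beyond Einstein gravity with a perfect fluid \cite{AHK,Akama,Lin}, or add a second field to an ekpyrotic contraction \cite{entropic}.

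Some such addition is believed to be necessary. With one degree of freedom in Einstein gravity, adiabatic ekpyrosis \cite{KS} yields about 12 weakly coupled e-folds of modes, and the superluminal models studied in Ref.~\cite{JK} at most 28. References \cite{BSZ,JK} conclude that inflation is the only single-field attractor able to produce arbitrarily many.

The work closest to ours is that of Khoury and Piazza \cite{KP}. They found that a contraction with a suitably rising sound speed gives a scale-invariant spectrum. They computed its tilt and bispectrum, assuming that the curvature perturbation $\zeta$ freezes when this phase ends, and singled out equations of state near $p=\rho$. The weak coupling conditions on this branch were examined further in Ref.~\cite{BSZ}. The background we use to generate perturbations, and its spectral index, are therefore known. However, $\zeta$ grows outside the sound horizon, and for that reason Refs.~\cite{KP,KS,BSZ,JK} all class the branch as unstable.

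We show that this inference fails when $p>\rho$. The density contrast, shear and spatial curvature all decay in Hubble units, so inflation is not the only weakly coupled single-field attractor. We then derive the bispectrum for an arbitrary later history. Immediate freezing gives an angle-averaged $\fnl$ of about 70 or more, far above present limits, but a stage in which $\zeta$ accumulates at unit sound speed removes the excess. The result is a one-field cosmology free of the three difficulties above.

We set $8\pi G=\hbar=1$. A prime denotes a derivative with respect to $N=-\ln a$, which increases during contraction.

\section{Cosmological puzzles}

Choose functions $H(\phi)<0$ and $0<c(\phi)\le1$ such that $\epsilon\equiv-H_{,\phi}/H^2>0$, and consider
\begin{equation}
\mathcal S=\int\dd^4x\sqrt{-g}\left(\frac R2+p\right),\qquad
p=\frac{2\epsilon H^2}{m}\,(Y^m-1)+(2\epsilon-3)H^2,
\label{action}
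\end{equation}
where $Y=\sqrt{-(\partial\phi)^2}$ and $m=1+c^{-2}$. This is a k-essence field \cite{GM}, built around a prescribed background in the manner of Ref.~\cite{Cheung}. Its energy density $\rho=Yp_{,Y}-p$ obeys
\begin{equation}
\rho=3H^2+2\epsilon H^2\Delta,\qquad \rho+p=2\epsilon H^2Y^m,\qquad Y^m\equiv1+(1+c^2)\Delta .
\end{equation}
For every $Y>0$ the null energy condition holds and the sound speed is $c$. Setting $\phi=t$ gives $Y=1$ and solves the flat Friedmann equations with Hubble rate $H(t)$. For $c=1$ the field is canonical. For constant $c^2=\omega$ and $\epsilon=\frac32(1+\omega)$ it is the irrotational fluid $p=\omega\rho$. We shall need the function
\begin{equation}
F(\Delta)\equiv1+\Delta-Y^{m-1}=\frac{c^2}{2}\Delta^2-\frac{c^2(1+2c^2)}{6}\Delta^3+\dots,
\qquad F_{,\Delta}=1-\frac1Y,\qquad F_{,\Delta\Delta}=\frac{c^2}{Y^{m+1}} .
\label{F}
\end{equation}

The classical contraction has four stages, joined smoothly.
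\begin{itemize}
\item[0.] Smoothing, from $t=-\infty$. Both $\epsilon=\epsilon_0\gg3$ and $c$ are constant.
\item[I.] Generation. Here $\epsilon=\epsilon_1=3+\delta$ with $0<\delta\ll1$, and $c\propto a^{-s}$ with $s\simeq6/5$. This stage ends at $t_e$, with $c_e\ll1$.
\item[II.] Conversion. The sound speed is raised to 1, and $\epsilon=\epsilon_2\le\epsilon_1$ for $N_2$ e-folds.
\item[III.] Freezing. Here $c=1$ and $\epsilon=\epsilon_3\gg3$ for $N_3$ e-folds, ending at $t_f$.
\end{itemize}
A late rise of the sound speed \cite{CWE} and a final ekpyrotic stage \cite{CEB} have both been used after a dust contraction. The bounce is added in Sec.~\ref{bounce}. We now take the puzzles in turn.

$\bullet$ Singularity, horizon and flatness: These are resolved as in Ref.~\cite{PPN}. With the bounce included, $a$ has a positive lower bound on the whole time axis, so the background is geodesically complete. In the far past $a\propto|t|^{1/\epsilon_0}$, so the particle horizon is infinite. The curvature fraction scales as $(aH)^{-2}$ and decreases whenever $\epsilon>1$.

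$\bullet$ Isotropy: Shear is known to become irrelevant in a fluid with $p>\rho$ \cite{Erickson}. We must check that a rapidly varying $c$ does not drive the field away from that regime. Take a Bianchi I solution with $\phi$ as time, so that proper time is $\dd\tau=\dd\phi/Y$. Write its mean expansion rate as $H(1+x)$ and its shear as $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}=3H^2\Sigma^2$, with $\Sigma\ge0$. The Einstein equations are
\begin{equation}
3H^2(1+x)^2=\rho+\sigma^2,\qquad
\frac{\dd[H(1+x)]}{\dd\tau}=-\frac{\rho+p}{2}-\sigma^2,\qquad
\frac{\dd\sigma}{\dd\tau}=-3H(1+x)\sigma .
\end{equation}
The first gives $\Delta=3(2x+x^2-\Sigma^2)/2\epsilon$. The others become, exactly,
\begin{equation}
x'=(3-\epsilon)x+\frac32x^2+\left(\frac3Y-\frac32\right)\Sigma^2-\epsilon F,\qquad
\Sigma'=(3-\epsilon)\Sigma+3\left(\frac{1+x}{Y}-1\right)\Sigma .
\label{ode}
\end{equation}
No derivative of $c$ appears, and $c$ is absent from the linear terms.

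Let $\xi=|x|+\Sigma\le0.1$ and $\epsilon\ge3$. Then $|\Delta|\le3.15\,\xi/\epsilon$ and $Y^m\ge0.79$, so that $0\le F_{,\Delta\Delta}\le0.79^{-3/2}<3/2$. Hence $|1/Y-1|\le1.6\,\xi$, $\epsilon F\le2.5\,\xi^2$ and $3|(1+x)/Y-1|\le8.3\,\xi$. The terms in $x^2$ and $\Sigma^2$ add up to at most $2\xi^2$. Therefore
\begin{equation}
\xi'\le-(\epsilon-3)\,\xi+13\,\xi^2 .
\end{equation}
As long as $\epsilon\ge3+\delta$, it follows that
\begin{equation}
\xi(N_i)\le\min\left(\frac1{10},\frac{\delta}{26}\right)
\quad\Longrightarrow\quad
\xi(N)\le\xi(N_i)\,e^{-\delta(N-N_i)/2}.
\label{attractor}
\end{equation}
This basin of attraction depends neither on the duration of the contraction nor on the function $c(\phi)$. The same estimate with $\epsilon_0-3$ in place of $\delta$ shows that a sufficiently long stage 0 brings any $\xi\le0.1$ into it. If $\epsilon_2<3$, stage II multiplies small deviations by the fixed factor $e^{(3-\epsilon_2)N_2}$.

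$\bullet$ Homogeneity: In comoving gauge, $\zeta$ and its momentum $\Pi$ obey the linear equations \cite{GM}, rederived below,
\begin{equation}
\dot\zeta_k=\frac{c^2}{2\epsilon a^3}\Pi_k,\qquad
\dot\Pi_k=-2\epsilon ak^2\zeta_k,\qquad
\Delta_k=\frac{\Pi_k}{2\epsilon a^3|H|}.
\label{linear}
\end{equation}
Define $q^2=2\epsilon a^2/c$ and $E_k=|\Pi_k|^2+q^4k^2|\zeta_k|^2$. Then $\dot E_k=k^2|\zeta_k|^2\,\dd q^4/\dd t$. Since $q$ decreases through stages 0, I and II, $E_k$ never increases there, however fast $c$ rises. Moreover,
\begin{equation}
\left|\frac{\delta\rho_k}{\rho}\right|\le\frac{\sqrt{E_k}}{3a^3|H|},\qquad
\frac{|\Rs_k|}{H^2}=\frac{4k^2|\zeta_k|}{a^2H^2}\le\frac2\epsilon\,\frac{ck}{a|H|}\,\frac{\sqrt{E_k}}{a^3|H|}.
\end{equation}
The constraints give the shear and the perturbed expansion rate, in Hubble units, as fixed linear combinations of these two quantities. In stages 0 and I, $ck/a|H|$ decreases and $a^3|H|\propto e^{(\epsilon-3)N}$. All four quantities are thus $O(e^{-(\epsilon-3)N})$ for every $k$. Tensor modes obey the same argument with $c=1$ and $q\propto a$, and there are no vector modes.

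This is the sense in which stage I is an attractor. It is compatible with the growth of $\zeta$, because Eq.~(\ref{linear}) gives $\zeta'=c^2\Delta$. The growth comes from the prescribed factor $c^2$, while the disturbance $\Delta$ decays. Since $c\le1$, a long-wavelength disturbance $\Delta_i$ changes $\zeta$ by at most $|\Delta_i|/\delta$, however long stage I lasts. References \cite{BSZ,JK} use constancy of $\zeta$ as their test for an attractor. Their analysis of backgrounds with constant $\zeta$ is unaffected, but the test misses this case.

\section{Initial conditions for structure formation}

We first obtain a Hamiltonian that serves for both the spectrum and the interactions. On the slices $\phi=t$ the lapse is $1/Y$. Apart from the momentum constraint, the canonical Lagrangian density is
\begin{equation}
\pi^{ij}\dot h_{ij}+\frac{\sqrt h}{Y}(\varrho+p),\qquad
\varrho\equiv\frac12\Rs-\frac2h\left[\pi^{ij}\pi_{ij}-\frac12(\pi^i{}_i)^2\right].
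\end{equation}
Varying $Y$ gives $\varrho=\rho$, and the second term becomes $2\epsilon H^2\sqrt h\,(1+\Delta-F)$. Tensor modes do not enter the tree-level scalar bispectrum, so we write
\begin{equation}
h_{ij}=a^2e^{2\zeta}\delta_{ij},\qquad
\pi^i{}_j=\left(\tfrac16\Theta-H\sqrt h\right)\delta_{ij}+T_{ij},
\end{equation}
with $T_{ij}$ traceless. The relation $\varrho=\rho$ and the momentum constraint then read
\begin{align}
2\epsilon H^2\sqrt h\,\Delta&=\tfrac12\sqrt h\,\Rs-H\Theta-Q,\qquad
Q\equiv\frac2{\sqrt h}\left(T_{ij}T_{ij}-\frac{\Theta^2}{24}\right),\\
\partial_jT_{ij}&=-\tfrac16\partial_i\Theta+\tfrac12\Theta\,\partial_i\zeta .
\label{mom}
\end{align}
Also $\pi^{ij}\dot h_{ij}=\Theta(H+\dot\zeta)-2H\partial_t\sqrt h$. After an integration by parts in time, the Lagrangian density is $\Theta\dot\zeta+\frac12\sqrt h\,\Rs-Q-2\epsilon H^2\sqrt h\,F$.

Now put $\Theta=\Pi+\sqrt h\,\Rs/2H$. With $U=\int\dd^3x\,e^\zeta(\partial\zeta)^2$, one has $\frac12\int\sqrt h\,\Rs=aU$ and $\frac12\int\sqrt h\,\Rs\,\dot\zeta=a\dot U$. Since $\dd(a/H)/\dd t=a(1+\epsilon)$, a second integration by parts gives $\Pi\dot\zeta-\mathcal H$, where
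\begin{equation}
\mathcal H=\epsilon a\,e^\zeta(\partial\zeta)^2+Q+2\epsilon H^2a^3e^{3\zeta}F(\Delta),\qquad
\Delta=-\frac{H\Pi+Q}{2\epsilon H^2a^3e^{3\zeta}} .
\label{ham}
\end{equation}
The discarded boundary terms contain no momenta, so they do not affect equal-time correlators of $\zeta$.

Let $\psi=\partial^{-2}\Theta$. Without its last term, Eq.~(\ref{mom}) gives $T_{ij}=-\frac14(\partial_i\partial_j-\frac13\delta_{ij}\partial^2)\psi$, and hence
\begin{equation}
Q=\frac{S}{8a^3},\qquad S\equiv(\partial_i\partial_j\psi)^2-(\partial^2\psi)^2 ,
\end{equation}
which is a spatial divergence. The last term of Eq.~(\ref{mom}) produces a correction $\delta T_{ij}$, with $\int T_{ij}\delta T_{ij}=\frac14\int\partial_i\psi\,\partial_j\delta T_{ij}=\frac18\int\Theta\,\partial_i\psi\,\partial_i\zeta$. Through cubic order, therefore,
\begin{equation}
\int\dd^3x\,Q=\frac1{a^3}\int\dd^3x\,\zeta W,\qquad
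W\equiv-\frac38S-\frac12\partial_i(\Theta\,\partial_i\psi).
\label{Q3}
\end{equation}
The quadratic Hamiltonian is $c^2\Pi^2/4\epsilon a^3+\epsilon a(\partial\zeta)^2$, which yields Eq.~(\ref{linear}).

During stage I, define
\begin{equation}
b=\epsilon_1-1-s,\qquad \nu=\frac{3+2s-\epsilon_1}{2b},\qquad
y=\frac{c}{b\,a|H|},\qquad z=ky .
\end{equation}
The comoving sound horizon $y\propto e^{-bN}$ satisfies $\dot y=-c/a$, and $q^2\propto y^{2\nu+1}$. Let $I(t)$ be the primitive of $c^2/2\epsilon a^3$ that equals $y/2\nu q^2$ in stage I. The solution of Eq.~(\ref{linear}) in the adiabatic vacuum, normalized by $|\zeta_k|^2\to1/2kq^2$ for $z\gg1$, is
\begin{equation}
\zeta_k=\bar\Pi_k\,I f_\nu(z),\qquad \Pi_k=\bar\Pi_k\,f_{\nu+1}(z),\qquad
|\bar\Pi_k|^2I=\kappa z^{-2\nu},
\label{modes}
\end{equation}
where
\begin{equation}
f_\nu(z)=\frac{i\pi}{\Gamma(\nu)}\left(\frac z2\right)^\nu H^{(1)}_\nu(z),\qquad f_\nu(0)=1,\qquad
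\kappa=\frac{4^\nu\Gamma(\nu)\Gamma(\nu+1)}{2\pi}.
\end{equation}

We consider modes with $k\ll a_e|H_e|$ and drop relative corrections of order $(k/a_eH_e)^2$. After $t_e$, $\Pi_k$ is then constant and $\zeta_k=\bar\Pi_kI$. The later history enters only through
\begin{equation}
u=\frac{I}{I_f},\qquad \gamma=-\frac1{a^3HI_f},\qquad\text{which obey}\qquad
u'=\frac{c^2}{2\epsilon}\gamma,\qquad\gamma'=(3-\epsilon)\gamma .
\label{ugamma}
\end{equation}
If $Z$ denotes the linear curvature perturbation at $t_f$, then on large scales $\zeta=uZ$ and $x=\gamma Z/6$. Thus $\gamma$ measures the physical disturbance that is needed to end with a given $Z$. From Eq.~(\ref{modes}), the final spectrum is
\begin{equation}
\mathcal P_\zeta=\frac{k^3}{2\pi^2}|\bar\Pi_k|^2I_f^2=C\,\frac{g^2}{\gamma^2}\,z^{\ns-1},\qquad
g^2\equiv\frac{H^2}{c^5},\qquad C=\frac{2\nu\kappa\,\epsilon_1b^4}{\pi^2},
\label{spectrum}
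\end{equation}
where the right-hand side may be evaluated at any time in stage I, and
\begin{equation}
\ns-1=3-2\nu=\frac{4\epsilon_1-6-5s}{\epsilon_1-1-s}.
\label{ns}
\end{equation}
For $s=0$ this is the index of Ref.~\cite{PPN}, and $\ns=1$ is the contracting branch of Ref.~\cite{KP}. A slightly larger $s$ gives a red tilt.

The quantity $g$ is the coupling at sound-horizon crossing. To see this, set $a=1$ at that moment, measure time in units of $1/|H|$ and length in units of $c/|H|$, and write $\zeta=c^2g\hat\zeta$ and $\Pi=|H|g\hat\Pi$. The hatted variables are canonically conjugate, with Hamiltonian density $\mathcal H/(Hcg)^2$. Both $\Theta/H$ and $\Delta$ are of order $g$. Every term of $F$ contains a factor $c^2$. Every term of $\int Q$ contains a further factor of $\zeta$, and hence of $c^2$. A scalar vertex with $j$ legs therefore carries $g^{j-2}$ and no inverse power of $c$. This agrees with the usual strong coupling scale $\Lambda\sim|H|g^{-1/2}$ \cite{Cheung}.

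Evaluating Eq.~(\ref{spectrum}) at $z=1$ gives
\begin{equation}
g^2(k)\propto k^{\,\ns-1-2\delta/b}.
\label{running}
\end{equation}
For $s=2\epsilon_1/5$ the coupling is exactly constant, and $\ns-1=2\delta/b$ is as small as desired. The variance of $x$ from all modes outside the sound horizon is then about $Cg^2/[36(\ns-1)]$, even if stage I extends to the infinite past. For $g\ll\delta^{3/2}$ these fluctuations lie well inside the basin (\ref{attractor}). We thus have a subluminal single-field attractor that produces arbitrarily many weakly coupled, nearly scale-invariant modes without inflation. For the red spectrum used below, $g$ varies by only a factor of 4 over 60 e-folds in $k$.

Tensor modes cross $k=a|H|$ during stage I with power of order $H^2$. By the tensor analogue of Eq.~(\ref{linear}), their amplitude afterwards changes by a factor of order $1+\gamma^{-1}\int\gamma\,\dd N$ at most. Comparing with Eq.~(\ref{spectrum}) at that crossing time gives, for $\ns\le1$,
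\begin{equation}
r\lesssim c_e^5\left(\gamma+\int\gamma\,\dd N\right)^2 ,
\label{r}
\end{equation}
up to a numerical factor.

\section{Departures from Gaussianity}

Equations (\ref{F}), (\ref{ham}) and (\ref{Q3}) give the cubic Hamiltonian
\begin{equation}
H_3=\int\dd^3x\left\{\epsilon a\,\zeta(\partial\zeta)^2+\frac{\zeta W}{a^3}-\frac32\dot I\,\zeta\Pi^2
+\frac{\dot I}{a^3H}\left[\frac{\Pi S}{8}+\frac{1+2c^2}{12\epsilon}\Pi^3\right]\right\}.
\label{H3}
\end{equation}
This is a canonical form of the standard cubic action \cite{Maldacena}, and it requires no redefinition of $\zeta$. For a triangle $\bm k_1+\bm k_2+\bm k_3=0$ with $\mu_{12}=\hat{\bm k}_1\cdot\hat{\bm k}_2$, the Fourier kernels of $S$ and $W$ are
\begin{equation}
S_3=\mu_{12}^2-1,\qquad
W_3=-\frac18-\frac38\mu_{12}^2-\frac{\mu_{12}}4\left(\frac{k_1}{k_2}+\frac{k_2}{k_1}\right),
\end{equation}
and cyclically. The tree-level bispectrum is $B=i\int^{t_f}\dd t\,\langle[H_3,\zeta_f^3]\rangle$, with the momentum delta function removed. We write $P_i=2\pi^2\mathcal P_\zeta(k_i)/k_i^3$ and $B=\frac65\fnl\sum_{\rm cyc}P_1P_2$, and split the integral at $t_e$.

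After $t_e$, gradients are negligible, so $\Theta=\Pi=Z/I_f$ and $\zeta=uZ$. The commutator with $\zeta_f$ gives the second-order correction
\begin{equation}
\zeta_f^{(2)}=\int\dd t\left[\frac{\delta H_3}{\delta\Pi}-(I_f-I)\frac{\delta H_3}{\delta\zeta}\right].
\end{equation}
We insert Eq.~(\ref{H3}) and use $\dd t/a^3I_f=\gamma\,\dd N$. The term $\zeta\Pi^2$ gives $Z^2\int_0^1[-3u+\frac32(1-u)]\,\dd u=-\frac34Z^2$, where we have neglected $u(t_e)=O(c_e^2\gamma_e)$. Adding the terms $\zeta W$, $\Pi S$ and $\Pi^3$, in that order, we find
\begin{equation}
B=2\sum_{\rm cyc}P_1P_2\left[-\frac34-A_1W_3+A_2(W_1+W_2)-\frac{A_3}{8}(S_1+S_2+S_3)-A_4\right],
\label{B}
\end{equation}
with
\begin{equation}
A_1=\int\gamma(1-u)\,\dd N,\quad A_2=\int\gamma u\,\dd N,\quad
A_3=\int\gamma\,\dd u,\quad A_4=\int\frac{1+2c^2}{4\epsilon}\,\gamma\,\dd u .
\label{A}
\end{equation}

Before $t_e$ we need the full modes (\ref{modes}), together with
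\begin{equation}
\Theta_k=\bar\Pi_k\theta(z),\qquad\theta=f_{\nu+1}-\frac{bz^2}{2\nu\epsilon_1}f_\nu .
\end{equation}
The first and third terms of Eq.~(\ref{H3}) are smaller than the others by a factor $c^2$. Up to relative corrections $O(c_e^2)$, stage I contributes
\begin{align}
B_{\rm I}&=-2\kappa P_1P_2\int^{N_e}\dd N\,\gamma\,z_3^{-2\nu}\,{\rm Im}\,V,\label{BI}\\
V&=\sum_{\rm cyc}\left[2W_3f_\nu(z_3)-\frac{\nu b}{2}S_3f_{\nu+1}(z_3)\right]\theta(z_1)\theta(z_2)
-\frac{\nu b}{\epsilon_1}\prod_if_{\nu+1}(z_i).
\end{align}
This is symmetric in the momenta, so we may take $k_1\le k_2\le k_3$. Let $K=k_1+k_2+k_3$, and let $N_K$ be the time at which $Ky=1$, with $\gamma_K=\gamma(N_K)$.

For $Ky>1$, $V$ is $e^{iKy}$ times a function of at most power growth. The vacuum prescription turns the contour parallel to the imaginary axis, giving a convergent contribution $O(\gamma_K)$ to $\fnl$. For $Ky<1$ we use
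\begin{equation}
{\rm Im}f_\nu=\frac{z^{2\nu}}{2\kappa}\left[1+O(z^2)\right],\qquad {\rm Im}f_{\nu+1}=O(z^{2\nu+2}).
\end{equation}
The leading term of $B_{\rm I}$ is then $-2\sum_{\rm cyc}P_1P_2W_3\int_{N_K}^{N_e}\gamma\,\dd N$. The other terms carry a factor $(Ky)^2$ and again contribute $O(\gamma_K)$.

These estimates are uniform in the shape of the triangle. The only singular coefficients are $W_3\simeq-W_2\simeq-\bm k_1\cdot\bm k_2/4k_1^2$ as $k_1\to0$. This pole multiplies a smooth difference that vanishes at $k_2=k_3$, and $|k_2-k_3|\le k_1$.

The full bispectrum is therefore Eq.~(\ref{B}) with the integrals (\ref{A}) taken from $N_K$ to $N_f$, plus a remainder $O(\gamma_K)$ in $\fnl$.

Now let $k_1\to0$ with $\mu=\mu_{12}$ fixed. Then $W_1\to0$, $S_1\to0$ and $W_2+W_3\to-\frac34\mu^2$. The pole combines with $P_3/P_2\simeq1-2\nu\mu k_1/k_2$, and Eq.~(\ref{B}) gives
\begin{equation}
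\fnl^{\rm sq}=-\frac54-\frac53A_4+\frac5{12}A_3(1-\mu^2)
+\left[\frac54A_1+\frac5{24}(1-\ns)(A_1+A_2)\right]\mu^2 .
\label{sq}
\end{equation}

The remainder in this limit can be found explicitly at $(\epsilon_1,s)=(3,\frac65)$, where $\nu=\frac32$, $b=\frac45$ and $\gamma$ is constant. There
\begin{equation}
f\equiv f_{3/2}=(1-iz)e^{iz},\qquad \tilde f\equiv f_{5/2}=\left(1-iz-\frac{z^2}3\right)e^{iz},\qquad
\theta=\tilde f-\frac4{45}z^2f,
\end{equation}
and, with $z=k_2y$,
\begin{equation}
V\to-\frac32\mu^2f\theta-\frac{\mu^2}2z(f_{,z}\theta-f\theta_{,z})+\frac65(1-\mu^2)\tilde f\theta-\frac25\tilde f^2 .
\end{equation}
Each product is a polynomial times $e^{2iz}$. Let $L=-\ln(2z_e)-\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant. Integration term by term gives, for $z_e\to0$,
\begin{equation}
\int_{z_e}^\infty\frac{\dd z}{z^4}\,{\rm Im}\left\{f\theta,\ z(f_{,z}\theta-f\theta_{,z}),\ \tilde f\theta,\ \tilde f^2\right\}
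=\left\{\frac L3+\frac{34}{45},\ L+\frac85,\ \frac16,\ \frac5{18}\right\}.
\end{equation}
Equation (\ref{BI}) thus contributes $\gamma[\frac{25}{16}(L+\frac{32}{15})\mu^2-\frac5{36}]$ to $\fnl^{\rm sq}$. The logarithm is the part already counted in $A_1$. To leading order in $\delta$ and $\ns-1$, the term to be added to Eq.~(\ref{sq}) is
\begin{equation}
\gamma_K\left(2.43\,\mu^2-0.14\right).
\label{rem}
\end{equation}

Equation (\ref{B}) can be tested on known cases. A dust contraction with constant $c$ has $u'=\frac32u$, so $A_1=A_2=3/2c^2$, $A_3=9/4c^2$ and $A_4=3(1+2c^2)/8c^2$. For $c=1$ we obtain $\fnl=-35/16$ for squeezed isosceles triangles and $-255/128$ for equilateral ones, as in Ref.~\cite{Li}. For general $c$ and $k_1=k_2=k_3/2$ we obtain $-\frac52+11/8c^2$. This is Eq.~(71) of Ref.~\cite{AHK} for our cubic coupling, $\lambda=(1-c^2)H^2/4c^4$ in their notation.\footnote{The coefficient of $c^{-2}$ printed in Ref.~\cite{Li} is different. We agree with Ref.~\cite{AHK}.} Ultra-slow-roll inflation has $u'=-3u$, $A_4=-9/4$ and $A_{1,2,3}\to0$, which gives the known $\fnl=5/2$ \cite{NFS}.

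We can now see why stage II is needed. If $\zeta$ freezes as soon as stage I ends, then $u'=2\nu b$ at $t_e$, and $\gamma=72/5c_e^2$ at the point $(3,\frac65)$. Ten e-folds of modes already give $A_1\simeq170/c_e^2$. The angular average of $\fnl^{\rm sq}$ is then about $70/c_e^2$, too large even for $c_e=1$. Stage II lets $\zeta$ grow much further from the same physical disturbance. This lowers $\gamma$ throughout stage I, and with it the nonlinearity accumulated there.

\section{A quantum bounce and two explicit histories}
\label{bounce}

At $t_f$ we let $\epsilon\to2$ and $c^2\to1/3$, so that the field becomes a radiation fluid. We then use two results of Refs.~\cite{PPN,PPP} for that fluid. First, the Wheeler--DeWitt equation has the Bohmian trajectory
\begin{equation}
a=a_b\sqrt{1+\eta^2/T_0^2}
\end{equation}
in conformal time $\eta$, which is classical for $|\eta|\gg T_0$. Second, perturbations on it obey $v_{,\eta\eta}+(k^2/3-a_{,\eta\eta}/a)v=0$, where $v\propto a\zeta$ in the classical regimes. This is the evolution law (\ref{linear}) with the constants $\epsilon=2$ and $c^2=1/3$.

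We match at $\eta=-10T_0$, where the Friedmann equation holds to one percent and $a^3|H|=10a_b^2/T_0$. The bounce and the radiation era add at most $\frac1{12}\int_{-\infty}^\infty\dd\eta/a^2=\pi T_0/12a_b^2$ to $I$. The relative change of $\zeta$ on large scales is thus bounded by
\begin{equation}
\frac{|\zeta-\zeta_f|}{|\zeta_f|}\le\frac{5\pi}{6}\gamma_f ,
\label{transfer}
\end{equation}
and stage III makes $\gamma_f$ exponentially small.

The cited quantum treatment is linear, so the bispectrum requires an assumption. By Eq.~(\ref{attractor}), long-wavelength regions leave stage III in the same local state, up to exponentially small terms, and differ only by the normalization of their spatial coordinates. Any bounce governed by local covariant equations that do not undo this suppression adds the same expansion to each region. It therefore preserves $\zeta$ nonlinearly \cite{CNZ,LMS}. We assume this property when comparing the bispectrum at $t_f$ with observations.

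The Hamiltonian contains neither $\dot\epsilon$ nor $\dot c$, so the predictions depend continuously on the widths of the transitions. We evaluate them for short transitions. Put $d=3-\epsilon_2$. In stage II, $\gamma=\gamma_ee^{d(N-N_e)}=2\epsilon_2u'$. For $\epsilon_3\to\infty$, Eqs.~(\ref{ugamma}) and (\ref{A}) give
\begin{gather}
\gamma_e=\frac{2\epsilon_2d}{e^{dN_2}-1},\qquad
A_1=\epsilon_2+\gamma_e\frac{e^{\delta(N_e-N_K)}-1}{\delta},\qquad A_2=\epsilon_2,\nonumber\\
A_3=\epsilon_2d\coth\frac{dN_2}2,\qquad A_4=\frac{3A_3}{4\epsilon_2}.
\label{closed}
\end{gather}
We take $\epsilon_3=30$. This adds $\gamma_ee^{dN_2}/27$ to $A_2$ and changes the other quantities by less than one percent in the examples below. It also gives $\gamma_f=\gamma_ee^{dN_2-27N_3}$.

Choose $\epsilon_1=3.004$ and $s=1.2088$. Then $\ns=0.965$, $b=0.795$ and $C=0.575$. Choose also $|H_f|=10^{-5}$, so that the curvature radius $a_bT_0$ at the bounce is about $10^3$ in Planck units. A standard thermal history after the bounce gives $\ln(a_f|H_f|/k_*)\simeq55.6$ for $k_*=0.05\,{\rm Mpc}^{-1}$. Going back through stages III and II,
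\begin{equation}
\ln|H_e|=\ln|H_f|-\epsilon_2N_2-30N_3,\qquad
\ln\frac{a_e|H_e|}{k_*}=55.6-(\epsilon_2-1)N_2-29N_3 .
\end{equation}
The normalization $\mathcal P_\zeta(k_*)=2.1\times10^{-9}$ in Eq.~(\ref{spectrum}) fixes $c_e$, and $N_e-N_K=-b^{-1}\ln(Ky_e)$. Table~\ref{tab} evaluates these formulas for two choices of stages II and III.

\begin{table}[h]
\caption{Two histories with $\ns=0.965$ and the observed amplitude. The bispectrum is evaluated at $K=2k_*$ and includes the term (\ref{rem}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & History A & History B\\ \hline
$\epsilon_2,\ N_2,\ N_3$ & $3.004,\ 20,\ 0.25$ & $2,\ 7,\ 0.5$\\
$\ln|H_e|$ & $-79.1$ & $-40.5$\\
$\ln(a_e|H_e|/k_*)$ & $8.3$ & $34.1$\\
$\ln c_e$ & $-27.0$ & $-9.8$\\
$\gamma_e$ & $0.31$ & $3.6\times10^{-3}$\\
$\gamma_f$ & $3.4\times10^{-4}$ & $5.5\times10^{-6}$\\
$g(k_*)$ & $2\times10^{-5}$ & $3\times10^{-7}$\\
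$N_e-N_K$ & $43.2$ & $54.0$\\
$A_1,\ A_2,\ A_3,\ A_4$ & $17.8,\ 3.0,\ 0.30,\ 0.075$ & $2.22,\ 2.14,\ 2.0,\ 0.75$\\
$\fnl^{\rm sq}$ & $-1.3+23\mu^2$ & $-1.7+2.0\mu^2$\\
Angular average of $\fnl^{\rm sq}$ & $6.4$ & $-1.0$
\end{tabular}
\end{ruledtabular}
\end{table}

History A has $\epsilon\ge3.004$ from the infinite past until $t_f$, so the attractor estimate (\ref{attractor}) holds throughout. Its power law extends to wavenumbers approaching $200\,{\rm Mpc}^{-1}$. History B allows the anisotropy to grow by the fixed factor $e^7$, which stage III more than removes. Its power law covers almost 40 e-folds inside the present horizon. In both, Eq.~(\ref{r}) makes the vacuum tensor signal unobservable, and Eq.~(\ref{transfer}) limits the effect of the bounce to less than $10^{-3}$.

The angular averages may be compared with the measured $\fnl=-0.9\pm5.1$ \cite{PlanckNG}. History B lies at the central value, and history A lies $1.4$ standard deviations above it. The quadrupole coefficient $c_2$ of Ref.~\cite{Shiraishi} is $4/5$ of the coefficient of $\mu^2$, hence about $18$ for A and $1.6$ for B. Both are within the first Planck measurement quoted there, $c_2=3.8\pm27.8$. These are comparisons of squeezed limits, not a likelihood analysis of the full shape.

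\section{Conclusions}

One subluminal field in Einstein gravity can generate a nearly scale-invariant adiabatic spectrum while contracting along an attractor, and remain weakly coupled over an arbitrarily wide range of scales. The growth of $\zeta$ on this background reflects the rising sound speed and is not an instability. A conversion stage then brings the bispectrum down to the level allowed by observation. Compared with the dust model of Ref.~\cite{PPN}, the tilt is red, the anisotropy needs no tuning that worsens with the duration of the contraction, and a small $r$ coexists with a small $\fnl$.

Several limitations remain.

$\to$ The functions $H(\phi)$ and $c(\phi)$ are chosen rather than derived, with $(\epsilon_1,s)$ within about one percent of $(3,\frac65)$. We have not studied their radiative stability.

$\to$ Nonlinear stability has been shown for small Bianchi I perturbations. For inhomogeneous perturbations the stability result is linear.

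$\to$ The frequency of each mode exceeds $\Lambda$ at sufficiently early times. As in inflation with a small sound speed, we assume that modes enter the effective theory in their adiabatic vacuum.

$\to$ The nonlinear passage through the bounce rests on the assumption stated in Sec.~\ref{bounce}. The transfer of energy to ordinary matter is not modeled. As in Ref.~\cite{PPN}, dark energy must not dominate the contraction.

$\to$ Tensor modes induced at second order in the scalar perturbations have not been computed.

Both histories can be tested. A detection of scale-invariant vacuum gravitational waves would exclude them. Their positive signature is the quadrupole in the squeezed bispectrum (\ref{sq}), which is absent at this order in single-field slow-roll inflation.

\end{document}
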